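\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Baire-class $\xi$ colorings: all the countable levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\bS}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\bD}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

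\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 54H05}

\ufootnote{{\it Keywords and phrases.}~Borel chromatic number, Borel class, coloring, dichotomy, homomorphism, rectangle}

\noindent {\bf Abstract.} Lecomte and Zelen\'y conjectured that the $\mathbb{G}_0$-dichotomy has a version for $\bS\xi$-measurable countable colorings, for each countable ordinal $\xi\geq 1$, and proved this for $\xi\leq 3$. They made a similar conjecture about countable unions of $\bS\xi$ rectangles, and proved it for $\xi\leq 2$. We prove both conjectures in full. Our minimum digraph is explicit. It is the graph of a partial injection of the Baire space, and a difference of two closed sets. When $\xi\geq 3$, it can even be sent in a one-to-one continuous way into every analytic digraph without $\bS\xi$-measurable countable coloring.

\section{Introduction}

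Our notation is that of [K] for classical descriptive set theory, and that of [M] for the effective theory. This paper is about the Borel rank of countable colorings. We write $\Delta (X)$ for the diagonal of $X^2$.

\begin{defi} Let $A$ be a relation on a Polish space $X$.\smallskip

\noindent (1) $A$ is a {\rm digraph} if $A\cap\Delta (X)=\emptyset$. A set $D\subseteq X$ is $A$-{\rm discrete} if $A\cap D^2=\emptyset$.\smallskip

\noindent (2) A $\bD\xi$ {\rm coloring} (resp., a {\rm Borel coloring}) of $A$ is a countable partition of $X$ into $A$-discrete $\bD\xi$ (resp., Borel) sets.\smallskip

\noindent (3) If $B$ is a relation on $Y$, then a {\rm homomorphism} from $(Y,B)$ into $(X,A)$ is a map $f:Y\rightarrow X$ with $(f\times f)[B]\subseteq A$.\end{defi}

A $\bD\xi$ coloring is the same thing as a $\bS\xi$-measurable countable coloring. The starting point of the subject is the following result of [K-S-T].

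\begin{thm}\label{G0} (Kechris, Solecki, Todor\v cevi\'c) There is a Borel digraph $\mathbb{G}_0$ on $2^\omega$ such that an analytic relation $A$ on a Polish space $X$ has no Borel coloring if and only if there is a continuous homomorphism from $(2^\omega ,\mathbb{G}_0)$ into $(X,A)$.\end{thm}

In [L-Z1], Lecomte and Zelen\'y proposed two level by level versions of this. To state the second one, we write $(X,Y,A_0,A_1)\leq (X',Y',A'_0,A'_1)$ when there are continuous maps $f:X\rightarrow X'$ and $g:Y\rightarrow Y'$ with $(f\times g)[A_\eps ]\subseteq A'_\eps$ for each $\eps\in 2$. Let $1\leq\xi <\omega_1$.\bigskip

\noindent {\bf Conjecture 1} {\it Among the analytic relations on $0$-dimensional Polish spaces having no $\bD\xi$ coloring, there is one admitting a continuous homomorphism into all the others.}\bigskip

\noindent {\bf Conjecture 2} {\it Among the tuples $(X,Y,A_0,A_1)$ such that $X,Y$ are Polish, $A_0,A_1\subseteq X\times Y$ are disjoint and analytic, and no $(\bS\xi\times\bS\xi )_\sigma$ set separates $A_0$ from $A_1$, there is a $\leq$-minimum one, whose spaces are $0$-dimensional.}\bigskip

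Here is what was known.\medskip

\noindent - Conjecture 1 for $\xi\leq 3$ and Conjecture 2 for $\xi\leq 2$ are proved in [L-Z1]. A simpler example for $\xi =3$ is given in [L-Z2]. That paper also provides, for each $\xi$, a partial injection whose graph is a difference of two closed sets and has no $\bD\xi$ coloring.\smallskip

\noindent - Carroy, Miller and Soukup [C-M-S] extend the results about the second level to higher dimensions.\smallskip

\noindent - After work of Zamora [Za], Lecomte [L3] obtained a dichotomy for the $(\bS1\times\bS\xi )_\sigma$ sets. The case of the $(\bS\eta\times\bS\xi )_\sigma$ sets is left open there.\smallskip

\noindent - Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] recently proved a weak form of Conjecture 1 at the higher levels, in which the homomorphism need not be continuous. They also define candidates for the minimum digraphs, and prove minimality at the third level.\medskip

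As far as we know, Conjecture 1 was open for every $\xi\geq 4$, and Conjecture 2 for every $\xi\geq 3$. We prove both of them.

\begin{thm}\label{col} Let $1\leq\xi <\omega_1$. There is a relation $\mathbb{A}_\xi$ on $\omega^\omega$ such that, whenever $X$ is a Polish space ($0$-dimensional if $\xi =1$) and $A$ is an analytic relation on $X$, exactly one of the following holds:\smallskip

\noindent (a) $A$ has a $\bD\xi$ coloring,\smallskip

\noindent (b) there is a continuous homomorphism from $(\omega^\omega ,\mathbb{A}_\xi )$ into $(X,A)$.\smallskip

\noindent Moreover, $\mathbb{A}_\xi$ is the graph of a partial injection with disjoint domain and range, and $\mathbb{A}_\xi\cup\Delta (\omega^\omega )$ is closed.\end{thm}

In particular, $\mathbb{A}_\xi$ is a difference of two closed sets. We will see that this complexity cannot be lowered if $\xi\geq 2$, and that $\omega^\omega$ cannot be replaced with a $K_\sigma$ space if $\xi\geq 3$.

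No minimum example allows one-to-one homomorphisms in Theorem \ref{G0} (see [L1]), or at the level $\xi =1$ (see Corollary 3.4 in [L-Z1]). The other levels behave differently.

\begin{thm}\label{inj} If $\xi\geq 3$ and $A$ is a digraph, then the homomorphism in Theorem \ref{col}.(b) can be chosen one-to-one.\end{thm}

The analogous statement for $\xi =2$ holds with another example, and is easy (Proposition \ref{two}). For rectangles, we can allow two different classes.

\begin{thm}\label{rect} Let $1\leq\eta ,\xi <\omega_1$. There are disjoint sets $\mathbb{A}^0\in\bP1$ and $\mathbb{A}^1\in\bS2$ in $\omega^\omega\times\omega^\omega$ such that, whenever $X,Y$ are Polish spaces and $A_0,A_1\subseteq X\times Y$ are disjoint and analytic, exactly one of the following holds:\smallskip

\noindent (a) some $(\bS\eta\times\bS\xi )_\sigma$ set separates $A_0$ from $A_1$,\smallskip

\noindent (b) $(\omega^\omega ,\omega^\omega ,\mathbb{A}^0,\mathbb{A}^1)\leq (X,Y,A_0,A_1)$.\end{thm}

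By Theorems 2.1 and 2.5 in [L-Z1], the two effective conjectures of that paper follow as well. Theorems \ref{col} and \ref{rect} are instances of a single result, which holds in any finite dimension.\bigskip

\noindent {\bf Notation.} We fix integers $m,d\geq 1$, a map $\pi :d\rightarrow m$, and ordinals $1\leq\xi_j<\omega_1$ for $j<m$. We set $\theta :=\max_{j<m}\xi_j$, $d_0:=m$, $d_1:=d$, $\pi_0:=\mathrm{Id}_m$ and $\pi_1:=\pi$.

\begin{defi} (1) A {\rm system} is a tuple $\big( (X_j)_{j<m},A_0,A_1\big)$, where the $X_j$'s are Polish spaces and $A_\eps$ is an analytic subset of $\prod_{i<d_\eps}X_{\pi_\eps (i)}$.\smallskip

\noindent (2) A sequence $(B_j)_{j<m}$ with $B_j\subseteq X_j$ is {\rm free} if $A_1\cap\prod_{i<d}B_{\pi (i)}=\emptyset$. The system is {\rm coverable} if $A_0$ is covered by countably many sets $\prod_{j<m}B_j$, with $(B_j)_{j<m}$ free and $B_j\in\bS{\xi_j}(X_j)$.\smallskip

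\noindent (3) A {\rm morphism} into another system $\big( (X'_j)_{j<m},A'_0,A'_1\big)$ is a sequence of continuous maps $f_j:X_j\rightarrow X'_j$ such that $\prod_{i<d_\eps}f_{\pi_\eps (i)}$ sends $A_\eps$ into $A'_\eps$, for each $\eps\in 2$.\end{defi}

\begin{thm}\label{main} There is a system $\mathbb{S}$, whose spaces are copies of $\omega^\omega$, such that for each system $S$ exactly one of the following holds:\smallskip

\noindent (a) $S$ is coverable,\smallskip

\noindent (b) there is a morphism from $\mathbb{S}$ into $S$.\end{thm}

Colorings correspond to $m=1$ and $d=2$, colorings of hypergraphs to $m=1$ and $d\geq 3$, and rectangles to $m=d=2$ and $\pi =\mathrm{Id}_2$.

Several ingredients of the proof come from earlier work. The effective tools are due to Louveau [Lo]. The orders of Section 3 are forest versions of the resolution families of Debs and Saint Raymond [D-SR], and of the true stage relations of Montalb\'an [Mo]. Resolution families were combined with Louveau's topologies in [L2] and [L3]. Lemma \ref{untag} is an untagging lemma, as in Steel's forcing [S]; such lemmas are applied to colorings in [G-L-T-Z]. The idea of letting one coordinate wait while the other one moves can be seen in Sections 4 and 5 of [L-Z1].

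The new point is that we do not start from a given Borel set or a given resolution family. We generate the trees freely, adding only the nodes that the untagging argument asks for. As a result, each refinement step in the construction of the morphism puts a new constraint on a single coordinate, and one application of Louveau's theorem meets it.

\section{Some effective facts}

In this section the spaces are recursively presented and the ordinals are below $\omega_1^{\mathrm{CK}}$. Everything relativizes to a real parameter. We use the following result (see Theorems 1.A, 1.B and Proposition 1.4 in [Lo]).

\begin{thm}\label{louveau} (Louveau) Let $\beta\geq 1$, and $\bf\Gamma$ be $\bS\beta$ or $\bP\beta$.\smallskip

\noindent (a) If a $\Ana$ set is separated from another one by a set in $\bf\Gamma$, then it is separated from it by a set in $\Borel\cap{\bf\Gamma}$.\smallskip

\noindent (b) There are a $\Ca$ set $I\subseteq\omega$ and an enumeration $(D_n)_{n\in I}$ of the $\Borel\cap{\bf\Gamma}$ subsets of $X$ such that the relations ``$n\in I$ and $x\in D_n$'' and ``$n\in I$ and $x\notin D_n$'' are $\Ca$.\end{thm}

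\noindent {\bf Notation.} Let $U\in\Ana (X)$. If $\beta\geq 1$, then $\cl_\beta U$ is the intersection of the $\Borel\cap\bP\beta$ sets containing $U$. We also set $\cl_0U:=X$. The next two lemmas are variants of known facts (see [Lo] and Section 2 in [L-Z1]).

\begin{lem}\label{clo} Let $U,V\in\Ana (X)$.\smallskip

\noindent (a) $\cl_\beta U$ is a $\Ana\cap\bS{\beta +1}$ set containing $U$.\smallskip

\noindent (b) $\cl_\beta U\subseteq\cl_\gamma U$ if $\gamma\leq\beta$, $\cl_\beta V\subseteq\cl_\beta U$ if $V\subseteq\cl_\beta U$, and $\cl_\beta (U\cup V)=\cl_\beta U\cup\cl_\beta V$.\smallskip

\noindent (c) If $\beta\geq 1$ and $\emptyset\not= V\subseteq\cl_\beta U$, then any $\bS\beta$ set containing $V$ meets $U$.\end{lem}

\pf (a) We may assume that $\beta\geq 1$. The set $\cl_\beta U$ is a countable intersection of $\bP\beta$ sets, so it is $\bP\beta$. A point $x$ is outside it exactly when there is $n\in I$ with $U\subseteq D_n$ and $x\notin D_n$. This is a $\Ca$ condition, by Theorem \ref{louveau}.(b).\medskip

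\noindent (b) This follows from the definition, since $\Borel\cap\bP\beta$ is closed under finite unions.\medskip

\noindent (c) Otherwise a $\bP\beta$ set separates $U$ from $V$. By Theorem \ref{louveau}.(a), so does a $\Borel\cap\bP\beta$ set, and $V$ is disjoint from $\cl_\beta U$.\eop

\begin{lem}\label{kernel} Let $\big( (X_j)_{j<m},A_0,A_1\big)$ be a system which is not coverable, with $A_0,A_1\in\Ana$. Then there is a nonempty $\Ana$ set $K\subseteq A_0$ with the following property. If $W_j\in\Ana\cap\bS{\xi_j}$ for $j<m$ and $\prod_{j<m}W_j$ meets $K$, then $(W_j)_{j<m}$ is not free.\end{lem}

\pf We get $K$ by removing from $A_0$ all the sets $\prod_{j<m}B_j$ with $(B_j)_{j<m}$ free and $B_j\in\Borel\cap\bS{\xi_j}$. There are only countably many of them, so that $K\not=\emptyset$. Their union is $\Ca$ by Theorem \ref{louveau}.(b), so that $K$ is $\Ana$.

Assume that $(W_j)_{j<m}$ is free, with $W_j\in\Ana\cap\bS{\xi_j}$. We start with $E_i:=W_{\pi (i)}$, for $i<d$, and enlarge these sets one after the other, keeping their product disjoint from $A_1$. At step $i$, the set $E_i$ is disjoint from the $\Ana$ set
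$$\{ x_i\mid x\in A_1\mbox{ and }\forall i'\not= i~~x_{i'}\in E_{i'}\} .$$
Theorem \ref{louveau}.(a) allows us to replace $E_i$ with a larger $\Borel\cap\bS{\xi_{\pi (i)}}$ set having the same property. At the end we put $B_j:=X_j\cap\bigcap_{\pi (i)=j}E_i$. Then $(B_j)_{j<m}$ is free and $W_j\subseteq B_j$, so that $\prod_{j<m}W_j$ does not meet $K$.\eop

\section{Labelled forests}

This section is purely combinatorial.

\begin{defi} A {\rm labelled forest} is a countable set $T$ equipped with\smallskip

\noindent - a partial map $t\mapsto\big( t^-,\lambda (t)\big)\in T\times\theta$,\smallskip

\noindent - a partial map $t\mapsto t^*\in T$, whose domain is contained in that of the previous one,\smallskip

\noindent for which there is $\nu :T\rightarrow\omega$ such that $\nu (t^-)<\nu (t)$ and $\nu (t^*)<\nu (t)$ when these make sense. If $\beta\leq\theta$, then we define a partial map $p_\beta$ by
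$$p_\beta (t):=\left\{\begin{array}{ll}t^- & \mbox{if }\beta\leq\lambda (t),\\ t^* & \mbox{if }\beta >\lambda (t).\end{array}\right.$$
We write $s\sq_\beta t$ if $s=p_\beta^n(t)$ for some $n\geq 0$. The forest is {\rm coherent} if $t^*\sq_{\lambda (t)+1}t^-$ whenever $t^*$ is defined.\end{defi}

Note that $p_0(t)=t^-$ and $p_\theta (t)=t^*$. Each $\sq_\beta$ is a partial order in which the predecessors of any element form a finite chain.

\begin{lem}\label{forest} The following hold in a coherent labelled forest.\smallskip

\noindent (a) If $\gamma\leq\beta$ and $s\sq_\beta t$, then $s\sq_\gamma t$.\smallskip

\noindent (b) If $r\sq_0s\sq_\beta t$ and $r\sq_\beta t$, then $r\sq_\beta s$.\smallskip

\noindent (c) If $\beta <\theta$, $r\sq_0s\sq_\beta t$ and $r\sq_{\beta +1}t$, then $r\sq_{\beta +1}s$.\smallskip

\noindent (d) If $\beta$ is a limit ordinal and $s\sq_\gamma t$ for each $\gamma <\beta$, then $s\sq_\beta t$.\end{lem}

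\pf (a) We use induction on $\nu (t)$, and may assume that $s\not= t$. Then $s\sq_\beta p_\beta (t)$, and thus $s\sq_\gamma p_\beta (t)$. This is enough if $p_\beta (t)=p_\gamma (t)$. Otherwise $\gamma\leq\lambda (t)<\beta$. Coherence and the induction assumption then give $p_\beta (t)=t^*\sq_\gamma t^-=p_\gamma (t)$.\medskip

\noindent (b) The elements $r$ and $s$ are $\sq_\beta$-comparable. If $s\sq_\beta r$, then $r=s$ by (a).\medskip

\noindent (c) We use induction on $\nu (t)$, and may assume that $s\not= t$. Then $r\not= t$, so that $s\sq_\beta p_\beta (t)$ and $r\sq_{\beta +1}p_{\beta +1}(t)$. Moreover, $p_{\beta +1}(t)\sq_{\beta +1}p_\beta (t)$: this is an equality if $\lambda (t)\not=\beta$, and it is coherence if $\lambda (t)=\beta$. So the induction assumption applies to $p_\beta (t)$.\medskip

\noindent (d) Choose $\gamma <\beta$ strictly above the finitely many ordinals $\lambda (u)<\beta$ with $u\sq_0t$. The maps $p_\gamma$ and $p_\beta$ agree on $\{ u\mid u\sq_0t\}$, and send this set into itself.\eop

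The following notion will give all our injectivity properties.

\begin{defi} A {\rm track} is a set $C=\{ t_n\mid n\in\omega\}$ such that $t_n\in\{ t_{n+1}^-,t_{n+1}^*\}$ for each $n$, and $t^*\in C$ whenever $t\in C$ and $t^*$ is defined.\end{defi}

By Lemma \ref{forest}.(a), $(t_n)$ is strictly $\sq_0$-increasing if the forest is coherent.

\begin{lem}\label{track} In a coherent labelled forest, two tracks contained in the same $\sq_0$-chain have an infinite intersection.\end{lem}

\pf Let $C,C'$ be a counterexample. The chain $C\cup C'$ has order type $\omega$. Call a {\it switch} any pair $(a,b)$ of consecutive elements of this chain, lying strictly above all the elements of $C\cap C'$, with one term in $C$ and the other one in $C'$. There are infinitely many switches. We show, by induction on $\beta\leq\theta$, that $a\sq_\beta b$ for every switch $(a,b)$. For $\beta =\theta$ this puts $a$ in the track containing $b$, which is a contradiction.\medskip

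\noindent $\bullet$ The case $\beta =0$ is clear, and the limit case is Lemma \ref{forest}.(d). Assume the property for $\beta <\theta$. Let $(a,b)$ be a switch, say with $a\in C'$ and $b\in C$, and let $(a',b')$ be the next switch. Then $a'\in C$, and $a$ is the predecessor of $b'$ in $C'$. As $b$ lies strictly between $a$ and $b'$, we cannot have $a=(b')^-$. So $a=(b')^*$, and $a\sq_{\beta +1}b'$. As $a\sq_0a'\sq_\beta b'$, Lemma \ref{forest}.(c) gives $a\sq_{\beta +1}a'$.\medskip

\noindent $\bullet$ So there is a least $e\in C$ with $a\sq_{\beta +1}e$, and $b\sq_0e$. Assume that $e\not= b$, and let $e'$ be the predecessor of $e$ in $C$, so that $a\sq_0e'$. As $a\sq_{\beta +1}p_{\beta +1}(e)$, the minimality of $e$ shows that $p_{\beta +1}(e)\notin C$. Since $C$ is a track, this forces $p_{\beta +1}(e)=e^-\notin C$, and then $e'=e^*$. Thus $e'\sq_{\beta +1}e$, and $a\sq_{\beta +1}e'$ by Lemma \ref{forest}.(b). This contradicts the minimality of $e$. So $e=b$ and $a\sq_{\beta +1}b$.\eop

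\section{The examples}

{\bf (A) The construction}\bigskip

We build a countable set $\cal C$ of {\it cells}. Each cell $c$ has a {\it kind} $\eps\in 2$, and $d_\eps$ {\it nodes} $c_i:=(c,i)$, for $i<d_\eps$. The cell of a node $s$ is denoted by $[s]$. One can think of $c$ as a piece of information about a point of $A_\eps$, and of $c_i$ as what it says about the $i$th coordinate of that point. The nodes will form a labelled forest.

At stage $0$ there is a single cell $o$. It has kind $0$, and $o_j^-$, $o_j^*$ are undefined. At stage $n+1$ we add all the following formal tuples that are not yet present, where $c$ and $t$ range over the cells and the nodes existing at stage $n$.\bigskip

\noindent {\bf (I)} The tuple $e:=\langle c,\vec\eta\,\rangle$, where $c$ has kind $0$ and $\vec\eta\in\prod_{j<m}\xi_j$. It has kind $1$. For $i<d$, we set
$$e_i^-:=c_{\pi (i)}\mbox{, }~~\lambda (e_i):=\eta_{\pi (i)}\mbox{,}$$
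and $e_i^*$ is undefined.\bigskip

\noindent {\bf (II)} The tuple $e:=\langle c,k,\gamma ,t,q\rangle$, where $c_k$ is a node of $c$, $\gamma <\theta$, $c_k\sq_{\gamma +1}t$ and $q\in\omega$. It has the same kind as $c$. For each node $e_i$ of $e$, we set
$$e_i^*:=c_i\mbox{, }~~\lambda (e_i):=\gamma\mbox{, }~~e_i^-:=\left\{\begin{array}{ll}t & \mbox{if }i=k,\\ c_i & \mbox{if }i\not= k.\end{array}\right.$$
In this case we also set $e^*:=c$.\bigskip

The relation $s\sq_\beta t$ between existing nodes is not affected by the later stages. So the definition makes sense, and the nodes form a coherent labelled forest. By induction, if $c$ has kind $\eps$, then $o_{\pi_\eps (i)}\sq_0c_i$.

Call $c$, and also $[t]$ in Case (II), the {\it constituents} of $e$. A cell has only finitely many iterated constituents. So we can fix a bijection $\nu :{\cal C}\rightarrow\omega$ such that $\nu (c')<\nu (e)$ if $c'$ is a constituent of $e$. We set $\nu (s):=\nu ([s])$ if $s$ is a node. Note that $\nu (o)=0$, and that $\nu$ is strictly increasing for $\sq_0$.\bigskip

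\noindent {\bf Notation.} $\bullet$ For $j<m$, $\mathbb{X}_j$ is the set of infinite $\sq_0$-branches containing $o_j$. Its topology is generated by the sets $N_s:=\{ x\in\mathbb{X}_j\mid s\in x\}$. Each node $t=c_k$ has infinitely many immediate successors, for example the nodes $\langle c,k,0,t,q\rangle_k$. Thus $\mathbb{X}_j$ is homeomorphic to $\omega^\omega$.\medskip

\noindent $\bullet$ A {\it thread} is a sequence $z\in {\cal C}^\omega$ such that $z(0)^*$ is undefined and $z(n+1)^*=z(n)$ for each $n$. All its terms have the same kind, which we call the kind of $z$. The threads form a closed subspace of ${\cal C}^\omega$, where $\cal C$ is discrete. The set $Z_c$ of threads passing through $c$ is nonempty and clopen. We say that $e$ is a {\it descendant} of $c$ if $c$ is obtained from $e$ by applying $*$ finitely many times. In this case $Z_e\subseteq Z_c$ and $c_i\sq_\theta e_i$. These sets $Z_e$ form a basis of $Z_c$.\medskip

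\noindent $\bullet$ If $z$ is a thread of kind $\eps$ and $i<d_\eps$, then $g_i(z)\in\mathbb{X}_{\pi_\eps (i)}$ is the unique branch containing all the nodes $z(n)_i$. The maps $g_i$ are continuous. We set
$$\mathbb{B}_\eps :=\big\{\big( g_i(z)\big)_{i<d_\eps}\mid z\mbox{ is a thread of kind }\eps\big\}\mbox{,}$$
and $\mathbb{S}:=\big( (\mathbb{X}_j)_{j<m},\mathbb{B}_0,\mathbb{B}_1\big)$. The sets $\mathbb{B}_\eps$ are analytic, so that $\mathbb{S}$ is a system.\bigskip

\noindent {\bf (B) The system $\mathbb{S}$ is not coverable}\bigskip

Let $c_i$ be a node above $o_j$, and $B$ be a Borel subset of $\mathbb{X}_j$. We say that $c_i$ {\it forces} $B$ if $g_i^{-1}(B)$ is comeager in $Z_c$. In this case $e_i$ forces $B$ for each descendant $e$ of $c$.

\begin{lem}\label{untag} Let $1\leq\beta\leq\theta$, $c_k$ be a node above $o_j$, and $B\subseteq\mathbb{X}_j$.\smallskip

\noindent (a) If $B\in\bS\beta$ and $g_k^{-1}(B)$ is not meager in $Z_c$, then there are $\gamma <\beta$ and a descendant $e$ of $c$ such that every node $t$ with $e_k\sq_\gamma t$ forces $B$.\smallskip

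\noindent (b) If $B\in\bP\beta$ and $c_k$ forces $B$, then every node $t$ with $c_k\sq_\beta t$ forces $B$.\end{lem}

\pf We prove both statements by induction on $\beta$.\medskip

\noindent (a) Assume first that $\beta =1$. Pick $z\in Z_c$ with $g_k(z)\in B$. As $B$ is open, some term $e$ of $z$ is a descendant of $c$ with $N_{e_k}\subseteq B$. If $e_k\sq_0t=e'_i$, then $g_i[Z_{e'}]\subseteq N_t\subseteq B$. So $\gamma :=0$ works.

If $\beta >1$, then there are $1\leq\gamma <\beta$ and a $\bP\gamma$ set $B'\subseteq B$ such that $g_k^{-1}(B')$ is not meager in $Z_c$. By the Baire property, $e_k$ forces $B'$ for some descendant $e$ of $c$. We apply (b) at the level $\gamma$.\medskip

\noindent (b) Assume that $c_k\sq_\beta t=e_i$ and that $t$ does not force $B$. We apply (a) to $e_i$ and $\neg B$. This gives $\gamma <\beta$ and a descendant $e'$ of $e$ such that, with $t':=e'_i$, every node $u$ with $t'\sq_\gamma u$ forces $\neg B$. As $c_k\sq_\beta t\sq_\theta t'$, we have $c_k\sq_{\gamma +1}t'$. So $c':=\langle c,k,\gamma ,t',0\rangle$ is a cell. As $t'\sq_\gamma c'_k$, the node $c'_k$ forces $\neg B$. It also forces $B$, because $c'$ is a descendant of $c$. This contradicts Baire's theorem in $Z_{c'}$.\eop

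\begin{cor}\label{notcov} The system $\mathbb{S}$ is not coverable.\end{cor}

\pf Assume that it is. Baire's theorem in $Z_o$ gives a free sequence $(B_j)_{j<m}$, with $B_j\in\bS{\xi_j}$, and a cell $c$ of kind $0$ such that $c_j$ forces $B_j$ for each $j<m$. We apply Lemma \ref{untag}.(a) to $j=0,\dots ,m-1$ in turn. The conclusion of that lemma remains true if $e$ is replaced with one of its descendants. So we get a descendant $c'$ of $c$ and ordinals $\eta_j<\xi_j$ such that every node $t$ with $c'_j\sq_{\eta_j}t$ forces $B_j$.

Let $e:=\langle c',\vec\eta\,\rangle$. Then $e_i$ forces $B_{\pi (i)}$ for each $i<d$. So there is $z\in Z_e$ with $g_i(z)\in B_{\pi (i)}$ for each $i<d$. This gives a point of $\mathbb{B}_1\cap\prod_{i<d}B_{\pi (i)}$, which contradicts freeness.\eop

\noindent {\bf (C) The shape of the examples}

\begin{lem}\label{shape} (a) The map $(z,i)\mapsto g_i(z)$ is one-to-one.\smallskip

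\noindent (b) Let $c$ be a cell with exactly two nodes, such that $c^*$ is undefined. Then the set $\big\{\big( g_0(z),g_1(z)\big)\mid z\in Z_c\big\}$ is closed.\smallskip

\noindent (c) If $m=1$ and $d=2$, then $\mathbb{B}_1\cup\Delta (\mathbb{X}_0)$ is closed.\end{lem}

\pf (a) The set $\{ z(n)_i\mid n\in\omega\}$ is a track contained in $g_i(z)$. If $g_i(z)=g_{i'}(z')$, then the two corresponding tracks have infinitely many common nodes, by Lemma \ref{track}. As the node $z(n)_i$ determines $i$, $n$ and $z\vert (n+1)$, we get $(z,i)=(z',i')$.\medskip

\noindent (b) Let $z^l\in Z_c$ be such that $\big( g_0(z^l),g_1(z^l)\big)$ tends to $(x_0,x_1)$. By continuity, it is enough to see that $(z^l)_{l\in\omega}$ converges, i.e., that $\big( z^l(n)\big)_{l\in\omega}$ is eventually constant for each $n$. This holds for $n=0$.

Assume that $z^l(n)=b$ for $l$ large. Then $b_i\in x_i$. Let $s_i$ be the successor of $b_i$ in $x_i$. For $l$ large, $s_i\in g_i(z^l)$ for each $i\in 2$. Write $e:=z^l(n+1)=\langle b,k,\gamma ,t,q\rangle$. Then $e_{1-k}=s_{1-k}$ and $s_k\sq_0e_k$. So $e$ is that one of the cells $[s_0],[s_1]$ on which $\nu$ is the larger, and this does not depend on $l$.\medskip

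\noindent (c) If $z$ has kind $1$ and $e:=z(0)$, then $e_0\not= e_1$ and $e_0^-=e_1^-$. So $e_0$ is the first node of $g_0(z)$ which is not in $g_1(z)$. Consequently, if $\big( g_0(z^l),g_1(z^l)\big)\in\mathbb{B}_1$ tends to a point outside the diagonal, then $\big( z^l(0)\big)_{l\in\omega}$ is eventually constant. We conclude with (b).\eop

\section{The dichotomies}

Let $S=\big( (X_j)_{j<m},A_0,A_1\big)$ be a system which is not coverable. Relativizing to a real parameter, we may assume that $\theta <\omega_1^{\mathrm{CK}}$, that the $X_j$'s are recursively presented, and that $A_0,A_1$ are $\Ana$. No effectivity is required of the construction of $\mathbb{S}$, since we will only handle finitely many cells at a time.\bigskip

\noindent {\bf Notation.} Let $K$ be given by Lemma \ref{kernel}. We write $A_\eps$ as the projection of a ${\it\Pi}^0_1$ set $F_\eps\subseteq (\prod_{i<d_\eps}X_{\pi_\eps (i)})\times\omega^\omega$, and set
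$$H_0:=F_0\cap (K\times\omega^\omega )\mbox{, }~~H_1:=F_1.$$
If $v\in F_\eps$ and $i<d_\eps$, then $v_i$ is the coordinate of $v$ in $X_{\pi_\eps (i)}$. Diameters refer to fixed compatible complete metrics.

\begin{defi} An $n$-{\rm approximation} assigns, to each cell $c$ of kind $\eps$ with $\nu (c)\leq n$,\smallskip

\noindent - a nonempty $\Ana$ set $V_c\subseteq H_\eps$,\smallskip

\noindent - an open $\Borel$ set $O_{c_i}\subseteq X_{\pi_\eps (i)}$, for each $i<d_\eps$.\smallskip

\noindent We set $U_{c_i}:=\{ v_i\mid v\in V_c\}$ and require, whenever the terms are defined, that
$$\begin{array}{ll}
(1) & V_c\subseteq V_{c^*}\\
(2) & U_s\subseteq O_s\mbox{ and }O_s\subseteq O_{s^-}\\
(3) & U_s\subseteq\cl_{\lambda (s)}U_{s^-}\\
(4) & \mathrm{diam}(V_c)\leq 2^{-\nu (c)}\mbox{ and }\mathrm{diam}(O_s)\leq 2^{-\nu (s)}.
\end{array}$$
An $n'$-approximation $(V',O')$ {\rm refines} the $n$-approximation $(V,O)$ if $n'\geq n$, and $V'_c\subseteq V_c$, $O'_s\subseteq O_s$ when $\nu (c),\nu (s)\leq n$.\end{defi}

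\begin{lem}\label{ext} There is a $0$-approximation, and every $n$-approximation can be extended to an $(n+1)$-approximation.\end{lem}

\pf For the first assertion, we take $v\in H_0$, small basic neighborhoods $O_{o_j}$ of the $v_j$'s, and the trace $V_o$ on $H_0$ of a small enough basic neighborhood of $v$.

Now fix an $n$-approximation. Conditions (1), (3) and Lemma \ref{clo} give $U_t\subseteq\cl_\beta U_{p_\beta (t)}$. Using Lemma \ref{clo}.(b) again, we get
$$s\sq_\beta t~\Rightarrow ~U_t\subseteq\cl_\beta U_s.\eqno (\dagger )$$
Let $e$ be the cell with $\nu (e)=n+1$, and $\eps$ be its kind. We set $W_i:=O_{e_i^-}\cap\cl_{\lambda (e_i)}U_{e_i^-}$. This is a $\Ana\cap\bS{\lambda (e_i)+1}$ set containing $U_{e_i^-}$. Let $V$ be the $\Ana$ set of the $v\in H_\eps$ such that $v_i\in W_i$ for each $i<d_\eps$, and $v\in V_{e^*}$ if $e^*$ is defined. Let us check that $V\not=\emptyset$.\bigskip

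\noindent {\bf Case 1.} $e=\langle c,\vec\eta\,\rangle$.\medskip

For $j<m$, the set $W'_j:=O_{c_j}\cap\cl_{\eta_j}U_{c_j}$ is $\Ana\cap\bS{\xi_j}$ and contains $U_{c_j}$. As $\emptyset\not= V_c\subseteq H_0$, the product $\prod_{j<m}W'_j$ meets $K$. By Lemma \ref{kernel}, $A_1$ meets $\prod_{i<d}W'_{\pi (i)}=\prod_{i<d}W_i$. So $V\not=\emptyset$.\bigskip

\noindent {\bf Case 2.} $e=\langle c,k,\gamma ,t,q\rangle$.\medskip

By $(\dagger )$, $\emptyset\not= U_t\subseteq\cl_{\gamma +1}U_{c_k}$. As $W_k$ is a $\bS{\gamma +1}$ set containing $U_t$, it meets $U_{c_k}$, by Lemma \ref{clo}.(c). So there is $v\in V_c$ with $v_k\in W_k$. If $i\not= k$, then $v_i\in U_{c_i}\subseteq W_i$. Thus $v\in V$.\bigskip

In both cases we pick $v\in V$, basic neighborhoods $O_{e_i}\subseteq O_{e_i^-}$ of the $v_i$'s, and a basic neighborhood $N$ of $v$, all of diameter at most $2^{-n-1}$. We set
$$V_e:=\{ w\in V\cap N\mid\forall i<d_\eps ~~w_i\in O_{e_i}\} .$$
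Conditions (1)-(4) are satisfied.\eop

\begin{lem}\label{lim} For each $n\in\omega$, let $(V^n,O^n)$ be an $n$-approximation. Assume that each of them refines the previous one. Then there is a morphism $(f_j)_{j<m}$ from $\mathbb{S}$ into $S$ such that $f_j(x)\in\overline{O^n_s}$ whenever $s\in x\in\mathbb{X}_j$ and $n\geq\nu (s)$.\end{lem}

\pf Let $x\in\mathbb{X}_j$. The sets $\overline{O^n_s}$, for $s\in x$ and $n\geq\nu (s)$, form a downward directed family of nonempty closed sets, with arbitrarily small diameters. We define $f_j(x)$ as their unique common point. The map $f_j$ is continuous since $f_j[N_s]$ has diameter at most $2^{-\nu (s)}$.

Let $z$ be a thread of kind $\eps$, and $n_k:=\nu\big( z(k)\big)$. The sets $V^{n_k}_{z(k)}$ decrease, are nonempty, and their diameters tend to $0$. So their closures have a common point $v$, which is in the closed set $F_\eps$. Let $i<d_\eps$. Both $v_i$ and $f_{\pi_\eps (i)}\big( g_i(z)\big)$ are in the closure of $O^{n_k}_{z(k)_i}$ for each $k$, so they are equal. Thus the image of $\big( g_i(z)\big)_{i<d_\eps}$ is $(v_i)_{i<d_\eps}$, which is in $A_\eps$.\eop

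\noindent {\bf Proof of Theorem \ref{main}.} If (a) fails, then Lemmas \ref{ext} and \ref{lim} give (b). If (a) and (b) both held, then the preimages of the sets witnessing (a) would show that $\mathbb{S}$ is coverable, contradicting Corollary \ref{notcov}.\eop

\noindent {\bf Proof of Theorem \ref{col}.} We take $m:=1$, $d:=2$ and $\xi_0:=\xi$. We identify $\mathbb{X}_0$ with $\omega^\omega$ and set $\mathbb{A}_\xi :=\mathbb{B}_1$. The system $(X,X,A)$ is coverable exactly when $X$ is a countable union of $A$-discrete $\bS\xi$ sets. This is equivalent to (a), because $\bS\xi$ has the generalized reduction property if $\xi\geq 2$ or $X$ is $0$-dimensional (see 22.16 in [K]). A morphism from $\mathbb{S}$ into $(X,X,A)$ is just a continuous homomorphism from $(\omega^\omega ,\mathbb{A}_\xi )$ into $(X,A)$. So the dichotomy is given by Theorem \ref{main}. The last assertion comes from (a) and (c) in Lemma \ref{shape}.\eop

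\noindent {\bf Proof of Theorem \ref{rect}.} We apply Theorem \ref{main} with $m:=d:=2$, $\pi :=\mathrm{Id}_2$ and $(\xi_0,\xi_1):=(\eta ,\xi )$, and set $\mathbb{A}^\eps :=\mathbb{B}_\eps$. These two sets are disjoint by Lemma \ref{shape}.(a). By Lemma \ref{shape}.(b), $\mathbb{A}^0$ is closed, since every thread of kind $0$ starts with $o$, and $\mathbb{A}^1$ is a countable union of closed sets.\eop

We now check the optimality claims made in the introduction. Statement (a) below should be compared with the end of Section 4 in [L-Z2].

\begin{prop} Let $\mathbb{X}$ be a Polish space, and $\mathbb{A}$ be an analytic relation on $\mathbb{X}$ such that $(\mathbb{X},\mathbb{A})$ can replace $(\omega^\omega ,\mathbb{A}_\xi )$ in the dichotomy of Theorem \ref{col}.\smallskip

\noindent (a) If $\xi\geq 2$, then $\mathbb{A}$ is not the union of an open set and a closed set.\smallskip

\noindent (b) If $\xi\geq 3$, then $\mathbb{X}$ is not $K_\sigma$.\end{prop}

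\pf The relation $\mathbb{A}$ has no $\bD\xi$ coloring, and there is a continuous homomorphism $f$ from $(\mathbb{X},\mathbb{A})$ into $(\omega^\omega ,\mathbb{A}_\xi )$. In particular, the two projections of $\mathbb{A}$ are disjoint.\medskip

\noindent (a) Assume that $\mathbb{A}=O\cup F$, with $O$ open and $F$ closed. The first projection of $O$ and its complement are $O$-discrete $\bD2$ sets. As $F$ is a closed digraph, $\mathbb{X}$ is a countable union of $F$-discrete open sets. Taking intersections, we cover $\mathbb{X}$ with countably many $\mathbb{A}$-discrete $\bS2$ sets. So $\mathbb{A}$ has a $\bD2$ coloring, a contradiction.\medskip

\noindent (b) If $\mathbb{X}$ is $K_\sigma$, then so are $\mathbb{A}_\xi\cap f[\mathbb{X}]^2$ and its first projection $D$. As $D$ is disjoint from the range of $\mathbb{A}_\xi$, the set $f^{-1}(D)$ and its complement form a $\bD3$ coloring of $\mathbb{A}$, a contradiction.\eop

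\section{One-to-one homomorphisms}

{\bf (A) The case $\xi\geq 3$}\bigskip

Here $m=1$, $d=2$ and $\theta =\xi$. We write $\mathbb{X}$ for $\mathbb{X}_0$. The plan is to build a perfect family of homomorphisms $f_\zeta$ with pairwise disjoint ranges, and then to send $x$ to $f_{r(x)}(x)$. The parameter $r(x)$ has to be the same at both ends of an edge, and must nearly determine $x$. We define it first.\bigskip

\noindent {\bf Notation.} We turn $\cal C$ itself into a labelled forest. The map $e\mapsto e^*$ is already defined. If $e=\langle c,\eta\rangle$, then we set $e^-:=c$ and $\lambda (e):=\eta$. If $e=\langle c,k,\gamma ,t,q\rangle$, then we set $e^-:=[t]$ and $\lambda (e):=\gamma$. For $x\in\mathbb{X}$, we put
$$C_x:=\{ [s]\mid s\in x\}\mbox{, }~~R_x:=\{ c\in {\cal C}\mid\exists e\in C_x~~c\sq_0e\}\mbox{,}$$
and $r(x)\in 2^\omega$ is the characteristic function of $\nu [R_x]$.

\begin{lem}\label{record} (a) If $s\sq_\beta t$, then $[s]\sq_\beta [t]$. In particular, the forest $\cal C$ is coherent.\smallskip

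\noindent (b) If $x,y\in N_s$, then $r(x)\vert\nu (s)=r(y)\vert\nu (s)$.\smallskip

\noindent (c) If $(x,y)\in\mathbb{B}_1$, then $r(x)=r(y)$.\smallskip

\noindent (d) If $x\not= y$ and $r(x)=r(y)$, then there are a cell $c$ of kind $1$ and $i\in 2$ with $c_i\in x$ and $c_{1-i}\in y$.\end{lem}

\pf (a) We use induction on $\nu (t)$. Write $t=e_i$. It is enough to see that $[p_\beta (t)]\sq_\beta e$ when $p_\beta (t)$ is defined. We have $[p_\beta (t)]=p_\beta (e)$, except possibly if $e=\langle c,k,\gamma ,u,q\rangle$, $i\not= k$ and $\beta\leq\gamma$. In this last case $[p_\beta (t)]=c$ and $p_\beta (e)=[u]$. As $c_k\sq_{\gamma +1}u$, we have $c_k\sq_\beta u$, and $c\sq_\beta [u]$ by the induction assumption. This proves the implication. Coherence follows by applying it to $c_k\sq_{\gamma +1}u$.\medskip

\noindent (b) By (a), $R_x$ is a $\sq_0$-chain, and it contains $[s]$. As $\nu$ is strictly increasing along it, a cell $c$ with $\nu (c)\leq\nu (s)$ is in $R_x$ exactly when $c\sq_0[s]$. The same holds for $y$.\medskip

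\noindent (c) Let $(x,y)=\big( g_0(z),g_1(z)\big)$. By (a), both $R_x$ and $R_y$ are equal to $\{ c\mid\exists n~~c\sq_0z(n)\}$.\medskip

\noindent (d) If $t$ is a node of $x$ other than $o_0$, then $[t^-]\in\{ [t]^-,[t]^*\}$. If moreover $[t]^*$ is defined, then $t^*\in x$ and $[t^*]=[t]^*$. So $C_x$ is a track, and so is $C_y$. They are contained in the chain $R_x=R_y$, so that $C_x\cap C_y$ is infinite, by Lemma \ref{track}. As $x\cap y$ is finite, some cell has a node in $x$ and a different node in $y$. This cell has kind $1$, because the cells of kind $0$ have only one node.\eop

Let $\xi\geq 3$, and $A$ be an analytic digraph on a Polish space $X$, with no $\bD\xi$ coloring. As in Section 5, we may assume that $\xi <\omega_1^{\mathrm{CK}}$, that $X$ is recursively presented and that $A$ is $\Ana$. The set of $\Borel$ points of $X$ is countable and $\Ca$ (see Section 4D in [M]). So its complement $Y$ is $\Ana\cap\bP2$.

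The system $S:=(X,Y,A\cap Y^2)$ is not coverable. Indeed, assume that $(B_n)_{n\in\omega}$ witnesses the contrary. As $\xi\geq 3$, the sets $B_n\cap Y$ are $\bS\xi$. Together with the singletons of $X\setminus Y$, they form a countable covering of $X$ by $A$-discrete $\bS\xi$ sets, which is impossible.

From now on the approximations are those of $S$. Each $U_s$ is then a nonempty $\Ana$ subset of $Y$. It has no isolated point, since the element of a $\Ana$ singleton is $\Borel$.

\begin{lem}\label{avoid} Let $(V,O)$ be an $n$-approximation, and $(E_l)_{l\in\omega}$ be a sequence of pairwise disjoint closed $\Borel$ subsets of $X$. Then there are $l\in\omega$ and an $n$-approximation $(V^l,O^l)$ refining $(V,O)$ such that $O^l_{o_0}\cap E_l=\emptyset$.\end{lem}

\pf For each $l$, we set $O^l_s:=O_s\setminus E_l$, and define $V^l_e$, with its projections $U^l_{e_i}$, by induction on $\nu (e)\leq n$. The set $V^l_e$ consists of the $v\in V_e$ such that\smallskip

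\noindent - $v\in V^l_{e^*}$, if $e^*$ is defined,\smallskip

\noindent - $v_i\notin E_l$, for each node $e_i$ of $e$,\smallskip

\noindent - $v_i\in\cl_{\lambda (e_i)}U^l_{e_i^-}$, for each node $e_i$ of $e$, if $e\not= o$.\smallskip

\noindent These sets are $\Ana$, and Conditions (1)-(4) hold. We just have to find $l$ for which all the $V^l_e$'s are nonempty. As there are finitely many cells to consider, the next claim is enough.\bigskip

\noindent {\bf Claim} {\it For each $e$ with $\nu (e)\leq n$, there is $M\in\omega$ such that each $v\in V_e$ belongs to $V^l_e$ for all but at most $M$ values of $l$.}\bigskip

We argue by induction on $\nu (e)$. For $e=o$ we can take $M:=1$. Let $e\not= o$, and assume that $M$ works for all the previous cells. Let $s$ be a node of one of them. If $L\subseteq\omega$ has $M+1$ elements, then $U_s=\bigcup_{l\in L}U^l_s$, and therefore $\cl_\beta U_s=\bigcup_{l\in L}\cl_\beta U^l_s$ for each $\beta\leq\theta$, by Lemma \ref{clo}.(b). So each point of $\cl_\beta U_s$ belongs to $\cl_\beta U^l_s$ for all but at most $M$ values of $l$.

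Now let $v\in V_e$. By (1) and (3), the three requirements defining $V^l_e$ fail for at most $M$, $2$ and $2M$ values of $l$ respectively. So $3M+2$ works for $e$.\eop

\begin{lem}\label{sep} Let $(V,O)$ and $(V',O')$ be $n$-approximations, and $c$ be the cell with $\nu (c)=n$. Each of the following can be achieved by replacing them with $n$-approximations refining them:\smallskip

\noindent (a) $\overline{O_s}\cap\overline{O'_{o_0}}=\emptyset$, where $s$ is a given node of $c$,\smallskip

\noindent (b) $\overline{O_{c_0}}\cap\overline{O_{c_1}}=\emptyset$, if $c$ has kind $1$.\end{lem}

\pf As $c$ is the last cell, we have the following freedom. Given $v\in V_c$ and a node $c_i$, we can replace $O_{c_i}$ with any smaller basic neighborhood $N$ of $v_i$, and $V_c$ with $\{ w\in V_c\mid w_i\in N\}$. The result is still an $n$-approximation. This gives (b), since $v_0\not= v_1$ if $c$ has kind $1$.

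For (a), recall that $U_s$ is nonempty and has no isolated point. So we can choose inductively pairwise disjoint closed $\Borel$ balls $E_l$ whose interiors meet $U_s$, making sure that finitely many of them never cover $U_s$. Lemma \ref{avoid} gives $l$ and a refinement of $(V',O')$ in which $O'_{o_0}$ misses $E_l$. Then $\overline{O'_{o_0}}$ misses the interior of $E_l$. We shrink $O_s$ so that its closure is contained in this interior.\eop

\noindent {\bf Proof of Theorem \ref{inj}.} We construct, for each $\sigma\in 2^{<\omega}$, a $\vert\sigma\vert$-approximation $(V^\sigma ,O^\sigma )$ such that
$$\begin{array}{ll}
\mbox{(i)} & (V^\tau ,O^\tau )\mbox{ refines }(V^\sigma ,O^\sigma )\mbox{ if }\sigma\subseteq\tau\\[1mm]
\mbox{(ii)} & \overline{O^\sigma_s}\cap\overline{O^\tau_{o_0}}=\emptyset\mbox{ if }\sigma\not=\tau\mbox{ and }\vert\sigma\vert =\vert\tau\vert =\nu (s)\\[1mm]
\mbox{(iii)} & \overline{O^\sigma_{c_0}}\cap\overline{O^\sigma_{c_1}}=\emptyset\mbox{ if }c\mbox{ has kind }1\mbox{ and }\vert\sigma\vert =\nu (c).
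\end{array}$$
$\bullet$ We start with any $0$-approximation. To go from the length $n$ to the length $n+1$, we extend $(V^\sigma ,O^\sigma )$ with Lemma \ref{ext}, and give a copy of the result to each of $\sigma 0$ and $\sigma 1$. There are finitely many instances of (ii) and (iii) at the length $n+1$. We ensure them one after the other with Lemma \ref{sep}. An instance which is satisfied remains so after refinement.\medskip

\noindent $\bullet$ For $\zeta\in 2^\omega$, Lemma \ref{lim} applied to $(V^{\zeta\vert n},O^{\zeta\vert n})_{n\in\omega}$ gives a homomorphism $f_\zeta$ from $(\mathbb{X},\mathbb{B}_1)$ into $(X,A)$. We set $f(x):=f_{r(x)}(x)$, so that
$$f(x)\in\overline{O^{r(x)\vert n}_s}\mbox{ if }s\in x\mbox{ and }n\geq\nu (s).$$
By Lemma \ref{record}.(b), $f[N_s]$ has diameter at most $2^{-\nu (s)}$, so that $f$ is continuous. By Lemma \ref{record}.(c), $f$ is a homomorphism.\medskip

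\noindent $\bullet$ Let $x\not= y$. If $r(x)\not= r(y)$, then we choose $s\in x$ with $n:=\nu (s)$ so large that $\sigma :=r(x)\vert n$ and $\tau :=r(y)\vert n$ differ. Then $f(x)\in\overline{O^\sigma_s}$ and $f(y)\in\overline{O^\tau_{o_0}}$, so that $f(x)\not= f(y)$ by (ii). If $r(x)=r(y)$, then we take $c$ and $i$ as in Lemma \ref{record}.(d), and set $\sigma :=r(x)\vert\nu (c)$. Then $f(x)\in\overline{O^\sigma_{c_i}}$ and $f(y)\in\overline{O^\sigma_{c_{1-i}}}$, so that $f(x)\not= f(y)$ by (iii).\eop

\noindent {\bf (B) The case $\xi =2$}\bigskip

Some countable digraphs have no $\bD2$ coloring, so we need a countable example here. The following is a routine variation on Lemma 4.4 in [L-Z1], which we include to complete the picture. We set $\mathbb{D}:=\{ (u10^\infty ,u20^\infty )\mid u\in 3^{<\omega}\}$.

\begin{prop}\label{two} Let $A$ be a digraph on a Polish space $X$. Then exactly one of the following holds:\smallskip

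\noindent (a) $A$ has a $\bD2$ coloring,\smallskip

\noindent (b) there is a one-to-one continuous homomorphism from $(3^\omega ,\mathbb{D})$ into $(X,A)$.\end{prop}

\pf No nonempty open subset of $3^\omega$ is $\mathbb{D}$-discrete. By Baire's theorem, $\mathbb{D}$ has no $\bD2$ coloring, so that (a) and (b) are incompatible.

Assume that (a) fails. Remove from $X$ all the open sets that can be covered by countably many $A$-discrete $\bS2$ sets. What remains is a nonempty closed set $F$, and no nonempty open subset of $F$ is $A$-discrete. As $A$ is a digraph, $F$ has no isolated point.

We choose points $x_u$ and open subsets $O_u\ni x_u$ of $F$, for $u\in 3^{<\omega}$, starting with $O_\emptyset :=F$. We set $x_{u0}:=x_u$, and take $(x_{u1},x_{u2})\in A\cap (O_u\setminus\{ x_u\} )^2$. These three points are distinct. We give them neighborhoods $O_{ui}$ of diameter at most $2^{-\vert u\vert}$, whose closures are pairwise disjoint and contained in $O_u$. The map $\alpha\mapsto\lim_{n\rightarrow\infty}x_{\alpha\vert n}$ is one-to-one and continuous, and sends $u0^\infty$ to $x_u$. So it witnesses (b).\eop

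\section{References}

\noindent [C-M-S]\ \ R. Carroy, B. D. Miller and D. T. Soukup, The open dihypergraph dichotomy and the second level of the Borel hierarchy, arXiv:1803.03205

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154, 1 (2007), 241-262

\noindent [L2]\ \ D. Lecomte, How can we recognize potentially $\bP\xi$ subsets of the plane?, {\it J. Math. Log.} 9, 1 (2009), 39-62

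\noindent [L3]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles, arXiv:1708.00642

\noindent [L-Z1]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373; arXiv:1104.4860

\noindent [L-Z2]\ \ D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of Borel rectangles, {\it Topology Appl.} 166 (2014), 66-84

\noindent [Lo]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\noindent [Mo]\ \ A. Montalb\'an, Priority arguments via true stages, {\it J. Symb. Log.} 79 (2014), 1315-1335

\noindent [S]\ \ J. R. Steel, Forcing with tagged trees, {\it Ann. Math. Logic} 15 (1978), 55-74

\noindent [Za]\ \ R. Zamora, Separation of analytic sets by rectangles of low complexity, arXiv:1406.4023

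\end{document}
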